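\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\triangleright}
\newcommand{\rb}{\triangleleft}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eqd}{\stackrel{D}{=}}

\begin{document}
\title[Unique factorization for sums with free summands]
{Unique factorization and characterization problems for sums of free random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\dots,T_n$ be free bounded normal operators whose spectra do not lie on conics. We prove that the $*$-distribution of $T_1+\dots+T_n$ determines the number $n$ and, up to order and translations, the spectral distribution of every summand. The same holds for finite spectra which do not lie on lines, and for commuting tuples in every dimension $d\ge2$. These distributions are therefore primes of the semigroup generated under free convolution by the compactly supported measures on $\R^d$. As a consequence we solve Linnik's problem on identically distributed linear forms in such variables, with invertible matrix coefficients. We also obtain a free Darmois--Skitovich theorem for nonlinear additive statistics. The main step is a linear independence theorem for free cumulants of probability measures. Its proof combines a quadratic identity for cumulants of commuting variables with a theorem of Borsuk--Ulam type.
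\end{abstract}

\maketitle

\section{Introduction}

Large matrices in independent, uniformly distributed bases behave like free random variables, and their sums are governed by Voiculescu's free convolution $\boxplus$, see \cite{Vo,HiPe,NiSp}. The distributions of the summands determine that of the sum. This paper concerns the converse question: what does the sum tell us about the summands?

For independent random variables this is the subject of the arithmetic of probability laws \cite{LiO}. By Cram\'er's theorem a normal law has only normal components. By Khintchine's theorem every law factors into indecomposable laws and a law without indecomposable components. Such factorizations are far from unique. Indeed, Ruzsa and Sz\'ekely \cite{RuSz} proved that the classical convolution semigroup has no primes.

The characterization theorems for linear statistics are questions of the same kind \cite{KLR}. The pair $(\sum a_jX_j,\sum b_jX_j)$ is the sum of the independent vectors $(a_jX_j,b_jX_j)$. The Darmois--Skitovich theorem says when this sum has a second decomposition, along the coordinate axes. Linnik's problem \cite{Li} on identically distributed linear forms asks when two different sums of dilated copies of one variable have the same law.

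In free probability Cram\'er's theorem fails, as Bercovici and Voiculescu showed \cite{BeVo}. Indecomposable measures and Khintchine factorizations on the line were studied by Bercovici and Wang \cite{BeW}, Chistyakov and G\"otze \cite{ChG1}, and Williams \cite{Wi}. Nica \cite{Ni} characterized semicircular variables by the freeness of rotated pairs, and Lehner \cite{Le} found that the Darmois--Skitovich theorem fails for three summands. Chistyakov and G\"otze \cite{ChG2}, whose paper is our starting point, described all the exceptions and proved a free version of Linnik's characterization theorem. See \cite{ChGL} for quadratic forms, and \cite{WuN} for the recovery of the mixing matrix from linear forms in free variables. In the results on linear forms every summand is a vector concentrated on a line.

In this paper we allow the summands to be arbitrary bounded commuting tuples, and the answer changes completely. Apart from laws concentrated on lines and conics, the sum determines all of its summands. Neither their number nor the law of any one of them has to be known in advance. We know of no earlier result which determines an arbitrary number of unknown free summands in this way.

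\section{Results}

All operators are bounded and belong to tracial $W^*$-probability spaces. By a \emph{random vector} we mean a $d$-tuple of commuting selfadjoint operators, where $d\ge2$. Its law is a compactly supported probability measure on $\R^d$, and in the sequel \emph{measure} always has this meaning. For $d=2$ a random vector is the same thing as a normal operator.

The components of a sum of free random vectors need not commute. The distribution of such a sum is the collection of its mixed moments, and $\eqd$ denotes equality of these. Let $\mathcal M_d$ be the semigroup of all distributions $\nu_1\boxplus\dots\boxplus\nu_n$ of such sums. Its units are the Dirac measures.

A \emph{conic} is the zero set of a nonzero polynomial of degree at most two on $\R^2$. We call a measure $\nu$ on $\R^d$ \emph{regular} if at least one of the following conditions holds:
\begin{itemize}
\item[a)] some linear image of $\nu$ in $\R^2$ is not concentrated on a conic;
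\item[b)] the support of $\nu$ is finite and is not contained in a line.
\end{itemize}
For example, a) holds if the support of $\nu$ lies on no quadric, and in particular if $\nu$ has a nonzero absolutely continuous part.

\begin{theorem}\label{th:UF}
Let $T_1,\dots,T_n$ be free random vectors, let $T'_1,\dots,T'_m$ be free random vectors, and assume that
$$
T_1+\dots+T_n\eqd T_1'+\dots+T'_m .
$$
Then every regular measure occurs, up to translation, equally often among the laws of the $T_j$ and among the laws of the $T'_j$.

If all $T_j$ have regular laws and no $T_j'$ is constant, then $m=n$ and, after renumbering, $T'_j\eqd T_j+c_j$, where $c_j\in\R^d$ and $\sum c_j=0$.
\end{theorem}

Note that no regularity is required of the $T_j'$, nor, in the first assertion, of the other summands.

\begin{corollary}\label{co:prime}
Every regular measure is a prime of $\mathcal M_d$: if it divides $\alpha\boxplus\beta$ in $\mathcal M_d$, then it divides $\alpha$ or $\beta$. Modulo translations, the regular measures are free generators of a commutative semigroup.
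\end{corollary}

Here is the meaning of this for random matrices. Let $D_1,\dots,D_n$ be uniformly bounded complex diagonal $N\times N$ matrices whose eigenvalue distributions tend, as $N\to\infty$, to regular measures $\nu_1,\dots,\nu_n$. Let $U_1,\dots,U_n$ be independent Haar unitary matrices. By asymptotic freeness \cite{HiPe}, the almost sure limits of the $*$-moments of the single matrix $\sum U_jD_jU_j^*$ determine $n$ and all $\nu_j$, up to order and translations.

\begin{remark}\label{re:sharp}
Neither lines nor conics can be admitted in Theorem~\ref{th:UF} without restriction. For lines this follows from \cite{BeVo}. For conics take free standard semicircular variables $s_1,s_2$. By rotation invariance the distribution of $(a_1s_1,s_1^2)+(a_2s_2,s_2^2)$ depends only on $a_1^2+a_2^2$. The choices $(a_1,a_2)=(5,5)$ and $(1,7)$ give two different factorizations into laws on parabolas. We do not determine which measures with infinite support on a conic are prime, and we do not treat unbounded operators.
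\end{remark}

Now we turn to the characterization problems. On the line the free Linnik problem has nontrivial solutions, the semicircular law among them \cite{ChG2}. For regular measures it has none.

\begin{corollary}\label{co:Linnik}
Let $T_1,T_2,\dots$ be free copies of a centered random vector $T$ with a regular law, and let $A_j,B_j$ be invertible real $d\times d$ matrices. Then
$$
A_1T_1+\dots+A_nT_n\eqd B_1T_1+\dots+B_mT_m
$$
if and only if $m=n$ and $A_jT\eqd B_{\sigma(j)}T$, $j=1,\dots,n$, for some permutation $\sigma$.
\end{corollary}

In the Darmois--Skitovich problem conics need not be excluded, and the proof is elementary.

\begin{theorem}\label{th:DS}
Let $S_1,\dots,S_n$ be free selfadjoint variables and let $f_j,g_j$ be bounded real Borel functions. If $L_1=\sum f_j(S_j)$ and $L_2=\sum g_j(S_j)$ are free, then the law of each pair $(f_j(S_j),g_j(S_j))$ is concentrated on a line.
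\end{theorem}

Thus, up to additive constants, $L_1$ and $L_2$ are linear forms in free variables $h_j(S_j)$. After merging the terms which belong to parallel lines, Theorem~2.1 of \cite{ChG2} gives necessary and sufficient conditions for their freeness. There is no such reduction for independent variables, since two nonconstant functions of one variable can be independent.

Theorem~\ref{th:UF} follows from a stronger statement about free cumulants. Let $t_1,\dots,t_d$ be the coordinate functions in $L^\infty(\nu)$. Define a linear functional $\kappa_\nu$ on real polynomials in non-commuting letters $X_1,\dots,X_d$ by
$$
\kappa_\nu(\one)=0,\qquad \kappa_\nu(X_{a_1}\cdots X_{a_k})=\kappa_k(t_{a_1},\dots,t_{a_k}),
$$
where $\one$ is the empty word and $\kappa_k$ is the $k$th free cumulant \cite{NiSp}.

\begin{theorem}\label{th:ind}
Let $\nu$ be a centered regular measure, and let $\mu_1,\dots,\mu_n$ be arbitrary centered measures different from $\nu$. Then there is a polynomial $W$ such that
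$$
\kappa_\nu(W)\ne0,\qquad \kappa_{\mu_1}(W)=\dots=\kappa_{\mu_n}(W)=0 .
$$
In particular, the functionals $\kappa_\nu$ of distinct centered regular measures are linearly independent.
\end{theorem}

The proof runs as follows. To each planar measure $\mu$ we attach a product $\star_\mu$ of polynomials such that $\kappa_\mu$ splits into two factors wherever $\star_\mu$ occurs (Section~3). For a regular $\nu$ the functional $\kappa_\nu$ is nondegenerate (Section~4). This yields high-dimensional families of $\star_\mu$-products which $\kappa_\nu$ treats, to leading order, as a unit (Section~5). In Section~6 we assemble from them a polynomial $W$ depending on a point of a product of spheres. The number $\kappa_\nu(W)$ is a nonzero constant, while the vanishing of all $\kappa_{\mu_j}(W)$ follows from a small number of odd equations.

\section{An algebraic approach to cumulants of commuting variables. Auxiliary results}

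In Sections 3--5 we assume that $d=2$ and that all measures are centered. The indices $a,b,p,q$ run over $\{1,2\}$, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Let $\PP=\R\langle X_1,X_2\rangle$, with the Euclidean norm $|\cdot|$ in which the words are orthonormal. Denote by $\PP_m$ the span of the words of length $m$. The dual space $\PP^*$ is the algebra of formal series $\R\langle\langle x_1,x_2\rangle\rangle$, with the product
$$
(fg)(w)=\sum_{w=w'w''}f(w')g(w'').
$$
Let $\ord f$ be the least length of a word on which $f$ does not vanish, and put $f_+=f-f(\one)$. A dot marks the argument of a series. For example, $\partial_af:=f(X_a\,\cdot)$ is the series $w\mapsto f(X_aw)$. We define bilinear operations by
$$
f\lb w=\sum_{w=w'w''}f(w')\,w'',\qquad w\rb f=\sum_{w=w'w''}f(w'')\,w' .
$$
They commute with each other, and $(fg)(U)=g(f\lb U)=f(U\rb g)$.

Fix a measure $\nu$ and write $\kappa=\kappa_\nu$ and $r_a=\partial_a\kappa$. Then $r_a(\one)=0$. The functional $\kappa$ is invariant under cyclic shifts and under reversal of words, because the moments of $\nu$ and the lattice of non-crossing partitions are. For $U,V\in\PP$ put
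\begin{equation}\label{eq:star}
U\star V=\sum_{a,b}J_{ab}\big(UX_aX_bV+UX_a(r_b\lb V)+(U\rb r_a)X_bV\big).
\end{equation}
Note that $\deg(U\star V)\le\deg U+\deg V+2$. Introduce $2\times2$ matrices over $\PP^*$ by
$$
F[U]_{pq}=\kappa(X_qUX_p\,\cdot),\qquad \Phi[U]=JF[U].
$$

We need the simplest case of the formula of Krawczyk and Speicher for cumulants of products (\cite{KrSp}, or Theorem~11.12 in \cite{NiSp}):
\begin{multline}\label{eq:KS}
\kappa_{k+1}(uv,y_1,\dots,y_k)=\kappa_{k+2}(u,v,y_1,\dots,y_k)\\
+\sum_{i=0}^k\kappa_{i+1}(v,y_1,\dots,y_i)\,\kappa_{k-i+1}(u,y_{i+1},\dots,y_k).
\end{multline}

\begin{lemma}\label{le:cut}
If $C\in\PP$ has no constant term, then
\begin{equation}\label{eq:cut}
\kappa\big((U\star V)C\big)=-\sum_{a,b}J_{ab}\big(\kappa(X_bV\,\cdot)_+\;\kappa(\cdot\,UX_a)_+\big)(C).
\end{equation}
Consequently
\begin{equation}\label{eq:mult}
r_q(U\star V)=0,\qquad F[U\star V]=F[V]JF[U],\qquad \Phi[U\star V]=\Phi[V]\Phi[U].
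\end{equation}
\end{lemma}

\begin{proof}
Since $t_1t_2=t_2t_1$, formula \eqref{eq:KS} gives
$$
\sum_{a,b}J_{ab}\big(\kappa(X_aX_bY)+(r_br_a)(Y)\big)=0,\qquad Y\in\PP .
$$
Take $Y=VCU$, where $U,V,C$ are words and $C$ is not empty. In $(r_br_a)(Y)$, the splittings whose first part is a prefix of $V$ contribute $\kappa(UX_a(r_b\lb V)C)$. Those whose second part is a suffix of $U$ contribute $\kappa((U\rb r_a)X_bVC)$. The remaining ones cut $C$ into two nonempty words. This proves \eqref{eq:cut}. The choices $C=X_q$ and $C=X_pwX_q$ give \eqref{eq:mult}.
\end{proof}

\begin{lemma}\label{le:rules}
For $f,g\in\PP^*$ and $U,V\in\PP$ we have
\begin{align}
f\lb(U\star V)&=(f\lb U)\star V+\sum J_{ab}f(UX_a)X_bV+f(U\star\cdot)\lb V,\label{eq:left}\\
(U\star V)\rb f&=U\star(V\rb f)+\sum J_{ab}f(X_bV)UX_a+U\rb f(\cdot\star V),\label{eq:right}\\
(fg)(U\star V)&=g\big((f\lb U)\star V\big)+f\big(U\star(V\rb g)\big)\notag\\
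&\qquad+\sum J_{ab}f(UX_a)g(X_bV),\label{eq:prod}\\
U\star(VX_p)&=(U\star V)X_p+\sum J_{ab}\,r_b(VX_p)\,UX_a.\label{eq:letter}
\end{align}
\end{lemma}

\begin{proof}
Apply $f\lb$ to \eqref{eq:star}. The splittings to the left of the displayed letters $X_a$, $X_b$ give the first term of \eqref{eq:left}. The splitting between $X_a$ and $X_b$ gives the second term, and the splittings to the right of the displayed letters give the third. Formula \eqref{eq:right} is the mirror image of \eqref{eq:left}, and \eqref{eq:prod} results from applying $g$ to \eqref{eq:left}. Finally, \eqref{eq:letter} follows from $r_b\lb(VX_p)=(r_b\lb V)X_p+r_b(VX_p)\one$.
\end{proof}

The following form of the Borsuk--Ulam theorem is well known, see \cite{FaH}.

\begin{lemma}\label{le:BU}
Let $f_1,\dots,f_e$ be continuous real functions on a product of spheres $(S^{D-1})^K$, where $e<D$. Assume that each $f_i$ is even or odd in each of the $K$ variables, and odd in at least one. Then the $f_i$ have a common zero.
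\end{lemma}

\begin{proof}
Each $f_i$ is a section of a line bundle over $(\R P^{D-1})^K$. The first Stiefel--Whitney class of this bundle is a nonzero linear form in the cohomology ring $\mathbb F_2[u_1,\dots,u_K]/(u_1^D,\dots,u_K^D)$. A product of $e<D$ such forms is nonzero. Hence the sum of the $e$ bundles has a nonzero top class, and each of its sections vanishes somewhere.
\end{proof}

\section{Nondegeneracy of free cumulants}

In this section and the next, $\nu$ is a regular measure with identity covariance matrix. Regularity enters the proof of Theorem~\ref{th:ind} only through the following result.

\begin{proposition}\label{pr:faith}
If $W\in\PP$ is nonzero and has no constant term, then $\kappa(W\,\cdot)\ne0$.
\end{proposition}

Let $\HH\subset L^2(\nu)$ be the space of real polynomial functions, and let $\HH_0$ be the subspace of functions of mean zero. Let $\Pi$ be the orthogonal projection of $\HH_0$ onto $\mathcal L=\operatorname{span}(t_1,t_2)$. Consider the symmetric operators
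$$
H_af=t_af-\langle t_a,f\rangle,\qquad f\in\HH_0,
$$
and the real unital algebra $\mathcal B$ which they generate. We have $\mathcal B\mathcal L=\HH_0$, $H_1t_2=H_2t_1$, and
\begin{equation}\label{eq:comm}
Q:=[H_1,H_2]=\langle t_1,\cdot\rangle t_2-\langle t_2,\cdot\rangle t_1,\qquad Q^2=-\Pi .
\end{equation}

\begin{lemma}\label{le:irr}
The algebra $\mathcal B$ contains the four operators $\langle t_a,\cdot\rangle t_b$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $\Pi\mathcal B\Pi$ is a subalgebra of $\mathcal B$ which contains the field $\R\Pi+\R Q\cong\mathbb C$. Its dimension is therefore $2$ or $4$. Suppose that it is $2$. Put $z=t_1+it_2$ and extend $\langle\cdot,\cdot\rangle$ to a complex bilinear form. Since $\langle z,z\rangle=\langle Qz,z\rangle=0$, we have $\langle Bz,z\rangle=0$ for all $B\in\mathcal B\otimes\mathbb C$.

The choice $B=(H_1-iH_2)^2$ gives $\int(|z|^2-2)^2\,d\nu=0$. Thus $\nu$ is concentrated on a circle and, being regular, has finite support. The choices $B=(H_1+iH_2)^k$ show by induction that $\int z^k\,d\nu=0$ for all $k\ge1$. This is impossible for finitely many nonzero atoms, by Vandermonde's determinant.
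\end{proof}

\begin{lemma}\label{le:cocycle}
Let $g\in\HH_0$, and let $h:\HH_0\to\HH_0$ be a linear map such that
\begin{equation}\label{eq:cocycle}
[h,H_a]=\langle t_a,\cdot\rangle g,\qquad a=1,2 .
\end{equation}
Then $\Pi g=0$.
\end{lemma}

\begin{proof}
If $\nu$ has finite support, take traces in \eqref{eq:cocycle}. Otherwise $\nu$ is not concentrated on a conic. From \eqref{eq:cocycle} and $H_1t_2=H_2t_1$ we obtain
$$
H_1ht_2=H_2ht_1,\qquad [h,Q]=\langle t_2,\cdot\rangle H_1g-\langle t_1,\cdot\rangle H_2g .
$$
Put $u_a=ht_a+H_ag$. The second relation, applied to $t_1$ and $t_2$, gives $u_2=Qht_1$ and $u_1=-Qht_2$, so $u_1,u_2\in\mathcal L$. The first relation gives $H_1u_2-H_2u_1=Qg$. Hence the polynomial $t_1u_2-t_2u_1-Qg$, of degree at most two, is constant on the support of $\nu$. Its linear part $-Qg$ must vanish, and so $\Pi g=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:faith}]
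For $f\in\HH$ define $r_f\in\PP^*$ by
$$
r_f(X_{a_1}\cdots X_{a_k})=\kappa_{k+1}(f,t_{a_1},\dots,t_{a_k}),\qquad k\ge0 .
$$
The function $t_a$ gives the series $r_a$, and a constant function gives the same constant series. By \eqref{eq:KS}, $r_{t_af}=\partial_ar_f+r_ar_f$.

Extend $f\mapsto r_f$ to a homomorphism $\rho$ from the tensor algebra $\bigoplus_{k\ge0}\HH_0^{\otimes k}$ to $\PP^*$. On the tensor algebra define
$$
D_a1=t_a,\qquad D_a(f\otimes G)=H_af\otimes G+\langle t_a,f\rangle G .
$$
Since $r_f$ has no constant term for $f\in\HH_0$, we have $\rho(D_a\omega)=(\partial_a+r_a)\rho(\omega)$. Thus $\ker\rho$ is invariant under $D_1$ and $D_2$. Its elements have zero scalar component. We prove the following claim by induction on $k\ge1$:
\begin{equation}\label{eq:claim}
\omega_1+\dots+\omega_k\in\ker\rho,\quad \omega_i\in\HH_0^{\otimes i}
\quad\Longrightarrow\quad (1\otimes\Pi^{\otimes(k-1)})\omega_k=0 .
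\end{equation}

On $\R\oplus\HH_0=\HH$ the operator $D_a$ is multiplication by $t_a$. So if $\omega_1\in\ker\rho$, then $\omega_1$ is orthogonal to $\HH$, and $\omega_1=0$. This is the case $k=1$.

Let $k\ge2$ and suppose that \eqref{eq:claim} fails. The space $\mathcal K$ of all components $\omega_k$ which occur in \eqref{eq:claim} is invariant under $\mathcal B\otimes1$. Since $\mathcal B\mathcal L=\HH_0$ and $\mathcal B$ is closed under adjoints, Lemma~\ref{le:irr} shows that $\mathcal B$ contains every operator $\langle f',\cdot\rangle f$ with $f,f'\in\HH_0$. Hence there is $G\in\HH_0^{\otimes(k-1)}$ with
$$
\HH_0\otimes G\subset\mathcal K,\qquad \Pi^{\otimes(k-1)}G\ne0 .
$$
Choose a linear map $\eta$, with values of length at most $k-1$, such that $f\otimes G+\eta(f)\in\ker\rho$ for $f\in\HH_0$. Then $\eta(f)$ has no scalar component. Applying $D_a$ and subtracting the relation for $H_af$, we get
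$$
\langle t_a,f\rangle G+D_a\eta(f)-\eta(H_af)\in\ker\rho .
$$
Take the component of length $k-1$ and contract its last $k-2$ factors with a tensor from $\mathcal L^{\otimes(k-2)}$. By the induction hypothesis the result is zero. We can choose this tensor so that $G$ contracts to a function $g$ with $\Pi g\ne0$. If $h(f)$ denotes the corresponding contraction of $\eta(f)$, we arrive at \eqref{eq:cocycle}. This contradicts Lemma~\ref{le:cocycle} and proves \eqref{eq:claim}.

Finally, $\partial_a\rho(\omega)=\rho(D_a\omega-t_a\otimes\omega)$. Therefore
$$
\kappa(X_{a_1}\cdots X_{a_k}\,\cdot)=\partial_{a_k}\cdots\partial_{a_2}r_{a_1}
=\rho\big((-1)^{k-1}t_{a_k}\otimes\dots\otimes t_{a_1}+\text{shorter tensors}\big).
$$
It remains to apply \eqref{eq:claim} with $k=\deg W$.
\end{proof}

\begin{corollary}\label{co:faith}
The maps $F$ and $\Phi$ are injective, and the product $\star$ is associative. Any finite number of coefficients of the entries of $\Phi[Z]$ can be prescribed by the choice of $Z\in\PP$.
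\end{corollary}

\begin{proof}
Injectivity follows from Proposition~\ref{pr:faith}, and associativity then follows from \eqref{eq:mult}. By the same proposition the functionals $Z\mapsto F[Z]_{pq}(w)=\kappa(X_pwX_qZ)$ are linearly independent.
\end{proof}

\section{Separation of two measures. Auxiliary results}

Let $\mu\ne\nu$ be a second centered measure. Objects built from $\mu$ carry the index $\mu$, and objects without an index refer to $\nu$. Put $\delta_a=\partial_a(\kappa_\mu-\kappa)$. These two series have no constant term. They are not both zero, since a compactly supported measure is determined by its moments. Define
$$
\Gamma U=\sum_{a,b}J_{ab}(U\rb\delta_a)X_b,\qquad S_{pq}=\partial_p\delta_q,\qquad
\Psi[U]=F[\Gamma U]-SJF[U].
$$
By \eqref{eq:star},
$$
U\star_\mu V=U\star V+(\Gamma U)V+\sum_{a,b}J_{ab}UX_a(\delta_b\lb V).
$$
Since $r_q(U\star V)=0$ and $\delta_b\lb(X_pV)=S_{pb}\lb V$, it follows that
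\begin{equation}\label{eq:Psi}
r_q(U\star_\mu\one)=r_q(\Gamma U),\qquad r_q\big(U\star_\mu(X_pV)\big)=\Psi[U]_{pq}(V).
\end{equation}

\begin{lemma}\label{le:rank}
The map $\Psi$ does not vanish on any subspace of finite codimension in $\PP$.
\end{lemma}

\begin{proof}
Let $\dagger$ denote reversal of words in $\PP$ and in $\PP^*$, combined with transposition in the case of matrices. It reverses products, and $F[U]^\dagger=F[U^\dagger]$, $S^\dagger=S$, $J^\dagger=-J$. If $\Psi[U]=0$, then
$$
F[\Gamma U]=SJF[U],\qquad F[(\Gamma U)^\dagger]=-F[U^\dagger]JS .
$$
We evaluate $F[U^\dagger]JSJF[U]$ in two ways by \eqref{eq:mult}. As $F$ is injective, we obtain
\begin{equation}\label{eq:assoc}
(\Gamma U)\star U^\dagger+U\star(\Gamma U)^\dagger=0 .
\end{equation}

Let $u$ be a shortest word on which $\delta_1$ or $\delta_2$ does not vanish, and let $s\ge1$ be its length. Put
$$
y=\sum J_{ab}\delta_a(u)X_b\ne0,\qquad \varepsilon=X_1X_2-X_2X_1 .
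$$
Suppose that $\ker\Psi$ has finite codimension. Then, for a sufficiently long word $w$, it contains a polynomial $U$ with leading homogeneous part $wu$. The component of \eqref{eq:assoc} of degree $2\deg w+s+3$ gives
$$
y\,\varepsilon\,u^\dagger+u\,\varepsilon\,y=0 .
$$
If $s\ge2$, both letters occur in the second position of the first term, but only one occurs in the second position of the other term. This is impossible. If $s=1$, the first position shows that $y=\lambda u$, and then $2\lambda=0$. This contradicts $y\ne0$.
\end{proof}

\begin{proposition}\label{pr:arm}
There are constants $c>0$ and $\theta\in[\frac12,1)$ with the following property. For every sufficiently large $m$ there exist a subspace $\mathcal E\subset\PP_m$ of dimension $2^{m-1}$, linear maps $U,V:\mathcal E\to\PP$ with values of degree at most $cm$, and subspaces $\mathcal U,\mathcal V\subset\PP$ of dimension at most $c\,2^{\theta m}$, such that for all $\xi\in\mathcal E$ and $N(\xi):=U(\xi)\star_\mu V(\xi)$ we have
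\begin{itemize}
\item[$(i)$] $\Phi[N(\xi)](\one)=|\xi|^2I$;
\item[$(ii)$] $r_q\lb N(\xi)=(r_q\lb U(\xi))\star_\mu V(\xi)$;
\item[$(iii)$] $f\lb U(\xi)\in\mathcal U$ and $V(\xi)\rb f\in\mathcal V$ whenever $\ord f\ge m/2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. Long products.} By Corollary~\ref{co:faith} we can fix $\ell\ge2$ so that all possible constant and linear terms of $\Phi[Z]$ are attained with $\deg Z\le\ell-2$. Choose such $Z_1,Z_2$ with $\ord(\Phi[Z_a]-x_aI)\ge2$. Define a linear map $\Lambda$ on $\PP_m$ by
$$
\Lambda(X_{a_1}\cdots X_{a_m})=Z_{a_m}\star\dots\star Z_{a_1}.
$$
By \eqref{eq:mult},
\begin{equation}\label{eq:ladder}
\ord\Phi[\Lambda(\xi)]\ge m,\qquad \Phi[\Lambda(\xi)](\xi)=|\xi|^2I .
\end{equation}

Fix $B,E\in\PP$ with $\deg B\le\ell-2$, and let $0\le s\le m$. We claim that, as $\xi$ runs over $\PP_m$ and $f$ over the series of order at least $s\ell$,
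\begin{equation}\label{eq:sparse}
\begin{aligned}
\dim\operatorname{span}\{f\lb(B\star\Lambda(\xi)\star E)\}&\le c_1(\ell,E)\,2^{m-s},\\
\dim\operatorname{span}\{(B\star\Lambda(\xi))\rb f\}&\le c_2(\ell)\,2^{m-s}.
\end{aligned}
\end{equation}
Indeed, consider $B_0\star\dots\star B_m\star E$, where $B_0=B$ and $B_1,\dots,B_m\in\{Z_1,Z_2\}$. Put
$$
R_i=B_{i+1}\star\dots\star B_m\star E,\qquad f_0=f,\qquad f_{i+1}=f_i(B_i\star\cdot).
$$
Repeated use of \eqref{eq:left} gives
$$
f\lb(B_0\star R_0)=\sum_{i=0}^m\Big((f_i\lb B_i)\star R_i+\sum J_{ab}f_i(B_iX_a)X_bR_i\Big)+f_{m+1}\lb E .
$$
Since $\ord f_i\ge(s-i)\ell$, the terms with $i<s$ vanish. There are at most $2^{m-i}$ possible $R_i$, so the $i$th term lies in a fixed space of dimension at most $(2^{\ell-1}+2)2^{m-i}$. This proves the first bound. The second follows in the same way from \eqref{eq:right}.

\emph{Step 2. The choice of $E$, $B$ and $\mathcal E$.} Fix $s_0$ with $c_2(\ell)2^{-s_0}\le\frac14$. By Lemma~\ref{le:rank} there is $E\in\PP$ with $\Psi[E]\ne0$ which satisfies the finitely many linear conditions
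\begin{equation}\label{eq:E}
\delta_a(X_bE)=0,\qquad r_b(\Gamma E)=0,\qquad \ord\delta_a(\cdot\star E)\ge s_0\ell\qquad(a,b=1,2).
\end{equation}
Let $v$ be a shortest word with $\Psi[E](v)\ne0$, and let $\psi$ be a nonzero row of this matrix, say row number $p$. Choose $B$, of degree at most $\ell-2$, so that $\Phi[B](\one)=0$ and $\psi\,\Phi[B](X_a)$ is the $a$th row of $J^{-1}$, $a=1,2$. None of these choices depends on $m$.

Put $U_0(\xi)=B\star\Lambda(\xi)$. By \eqref{eq:sparse} and \eqref{eq:E}, the equations
\begin{equation}\label{eq:sub}
U_0(\xi)\rb\delta_a(\cdot\star E)=0,\qquad a=1,2,
\end{equation}
define a subspace of codimension at most $2^{m-1}$ in $\PP_m$. Let $\mathcal E$ be a subspace of it of dimension $2^{m-1}$, and define
$$
U(\xi)=U_0(\xi)\star E,\qquad V(\xi)=X_p\,v\,\xi .
$$

\emph{Step 3. Verification.} The bound on the degrees is clear. The assertion about $U$ in $(iii)$ follows from \eqref{eq:sparse} with $s=[m/(2\ell)]$ and $\theta=1-1/(2\ell)$. The assertion about $V$ holds because $V(\xi)\rb f$ has degree at most $m/2+\deg v+1$.

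From now on we omit the argument $\xi$. By \eqref{eq:right}, \eqref{eq:E} and \eqref{eq:sub} we have $U\rb\delta_a=U_0\star(E\rb\delta_a)$. By \eqref{eq:letter} and $r_b(\Gamma E)=0$, this implies $\Gamma U=U_0\star\Gamma E$. Hence \eqref{eq:mult} yields
\begin{equation}\label{eq:PsiU}
r_q(\Gamma U)=0,\qquad \Psi[U]=\Psi[E]\,\Phi[\Lambda(\xi)]\,\Phi[B].
\end{equation}
In particular $\ord\Psi[U]\ge\deg v+m+1=\deg V$. By \eqref{eq:Psi}, the series $r_q(U\star_\mu\cdot)$ vanishes on all words of length at most $\deg V$. Moreover $r_q(UX_a)=F[U]_{aq}(\one)=0$, by \eqref{eq:mult} and \eqref{eq:ladder}. Now $(ii)$ follows from \eqref{eq:left} for the product $\star_\mu$.

Finally, we use \eqref{eq:letter} for $\star_\mu$, and then \eqref{eq:Psi}, \eqref{eq:PsiU} and \eqref{eq:ladder}:
\begin{align*}
F[N]_{aq}(\one)=r_q(NX_a)&=r_q\big(U\star_\mu(VX_a)\big)=\Psi[U]_{pq}(v\,\xi X_a)\\
&=|\xi|^2\big(\psi\,\Phi[B](X_a)\big)_q=|\xi|^2(J^{-1})_{aq}.
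\end{align*}
This is $(i)$.
\end{proof}

\section{Linear independence of free cumulants}

In this section we prove Theorem~\ref{th:ind}.

\emph{Reduction to the plane.} Consider linear maps $\pi:\R^d\to\R^2$. In case a) of the definition of regularity, the Gram determinant in $L^2(\pi_*\nu)$ of the six monomials of degree at most two is a nonzero polynomial in $\pi$. In case b) the same is true of the covariance determinant of $\pi_*\nu$. For each $j$, some moment of $\pi_*\nu-\pi_*\mu_j$ is a nonzero polynomial in $\pi$, by the Cram\'er--Wold theorem.

Hence we can choose $\pi$ so that $\pi_*\nu$ is regular and differs from all $\pi_*\mu_j$. Composing $\pi$ with an invertible map, we make the covariance matrix of $\pi_*\nu$ the identity. Cumulants are multilinear, so it suffices to treat these images. Thus we are in the setting of Sections 4 and 5. Below, the implied constants depend on the measures only.

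\emph{Construction of $W$.} By Proposition~\ref{pr:faith} there is a word $w_0$ with $\kappa(X_1^{2n}w_0)\ne0$. Apply Proposition~\ref{pr:arm} to each $\mu_j$, with a common large $m$ and common constants $c,\theta$. We obtain spaces $\mathcal E_j,\mathcal U_j,\mathcal V_j$ and maps $U_j,V_j,N_j$.

Given positive integers $k_1,\dots,k_n$, introduce independent variables $\xi_{j,s}$, $1\le s\le k_j$, each running over the unit sphere of $\mathcal E_j$. Put $N_{j,s}=N_j(\xi_{j,s})$ and
\begin{gather*}
Y_{j,0}=\one,\qquad Y_{j,s}=Y_{j,s-1}-Y_{j,s-1}\star N_{j,s},\\
M_j=X_1(\one-Y_{j,k_j})X_1,\qquad W=M_1\cdots M_n\,w_0 .
\end{gather*}
All these polynomials are even in each variable $\xi_{j,s}$, and $\deg M_j=O(mk_j)$ uniformly in the variables. We choose $k_n,k_{n-1},\dots,k_1$ in this order so that
\begin{equation}\label{eq:k}
k_j>2n+\deg w_0+\sum_{l>j}\deg M_l,\qquad K:=k_1+\dots+k_n=O(m^n).
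\end{equation}

\emph{The value of $\kappa_\nu$.} By \eqref{eq:mult},
$$
\Phi[Y_{j,s}]=(I-\Phi[N_{j,s}])\,\Phi[Y_{j,s-1}].
$$
The first factor has no constant term, by Proposition~\ref{pr:arm}$(i)$. Hence $\ord F[Y_{j,k_j}]\ge k_j$, and so
$$
\kappa(M_jC)=\kappa(X_1^2C)\qquad\text{whenever }\deg C<k_j .
$$
By \eqref{eq:k} and cyclic invariance we may replace $M_1,M_2,\dots,M_n$ by $X_1^2$, one after another. Thus, for all values of the variables,
\begin{equation}\label{eq:value}
\kappa_\nu(W)=\kappa(X_1^{2n}w_0)\ne0 .
\end{equation}

\emph{The values of $\kappa_{\mu_j}$.} We have $\one-Y_{j,k_j}=\sum_sY_{j,s-1}\star N_{j,s}$. Expand each $Y_{j,s-1}\star N_{j,s}$ by \eqref{eq:star}, and use Proposition~\ref{pr:arm}$(ii)$ and cyclic invariance. Then $\kappa_{\mu_j}(W)$ becomes a sum over $s$ of six terms of the form
$$
\pm\kappa_{\mu_j}\Big(\big(\tilde U\star_{\mu_j}V_j(\xi_{j,s})\big)\,C\Big).
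$$
Here $\tilde U$ is $U_j(\xi_{j,s})$ or $r_b\lb U_j(\xi_{j,s})$, and
\begin{equation}\label{eq:C}
C=X_1M_{j+1}\cdots M_n\,w_0\,M_1\cdots M_{j-1}X_1\tilde Y w,
\end{equation}
where $\tilde Y$ is $Y_{j,s-1}$ or $Y_{j,s-1}\rb r_a$, and $w$ is a word of length one or two. Note that $C$ does not depend on $\xi_{j,s}$. By \eqref{eq:cut} for the measure $\mu_j$, each of these terms is a sum of two expressions
\begin{equation}\label{eq:gh}
\pm(gh)(C),
\end{equation}
in which the series $g$ and $h$ are linear in $\xi_{j,s}$ and do not depend on the other variables. Altogether there are $O(K)$ expressions \eqref{eq:gh}. We shall make all of them vanish.

\emph{Counting equations.} Fix one variable $\xi=\xi_{j,s}$. Call a series \emph{odd} if its coefficients are polynomials in the variables which are odd in $\xi$ and even in every other variable. Call a scalar polynomial equation \emph{admissible} if it is odd in $\xi$, and even or odd in each other variable.

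Let $C$ be a polynomial function of the variables with values in $\PP$, which does not depend on $\xi$ and is even in every other variable. We write $\gamma(C)\le e$ if, for any two odd series $g,h$, there is a system of at most $e$ admissible equations which implies $(gh)(C)=0$. We claim that
\begin{gather}
\gamma(w)\le\deg w+1,\qquad \gamma(C\pm C')\le\gamma(C)+\gamma(C'),\qquad \gamma(C\rb r_a)\le\gamma(C),\label{eq:c1}\\
\gamma(CC')\le\gamma(C)+\gamma(C')+1,\qquad \gamma(C-C\star C')\le\gamma(C)+\gamma(C')+2,\label{eq:c2}\\
\gamma(N_{l,t})=O(2^{\theta m})\qquad\text{for }(l,t)\ne(j,s),\label{eq:c3}
\end{gather}
where $w$ is any word.

For a word, require $g$ to vanish on its prefixes. The second inequality in \eqref{eq:c1} is obvious, and the third follows from $(gh)(C\rb r_a)=(g\,(hr_a))(C)$. For \eqref{eq:c2} we use the identities
\begin{align*}
(gh)(CC')&=\big(g\;h(\cdot\,C')\big)(C)+\big(g(C\,\cdot)\;h\big)(C')-g(C)h(C'),\\
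(gh)(C-C\star C')&=\big(g\,[h-h(\cdot\star C')]\big)(C)-\big(g(C\star\cdot)\;h\big)(C')\\
&\qquad-\sum J_{ab}\,g(CX_a)h(X_bC'),
\end{align*}
of which the second is a form of \eqref{eq:prod}. All new series on the right are odd, and the equations $g(C)=0$ and $g(CX_a)=0$ are admissible.

To prove \eqref{eq:c3}, write $N_{l,t}=U\star_{\mu_l}V$, where $U$ and $V$ are linear in $\xi_{l,t}$. Fix linear projections $P,P'$ of $\PP$ onto $\mathcal U_l$ and $\mathcal V_l$. Impose the equations
$$
\ord g\ge \tfrac m2,\quad \ord h\ge \tfrac m2,\quad P(g\lb U)=0,\quad P'(V\rb h)=0,\quad g(UX_a)=0 .
$$
These are $O(2^{\theta m})$ admissible scalar equations. By Proposition~\ref{pr:arm}$(iii)$ they imply $g\lb U=0$ and $V\rb h=0$. Then $(gh)(N_{l,t})=0$ by \eqref{eq:prod} for $\star_{\mu_l}$.

\emph{End of the proof.} By \eqref{eq:c1}--\eqref{eq:c3}, each step of the recursion for $Y_{l,t}$ adds $O(2^{\theta m})$ to the bound on $\gamma$. Hence $\gamma(C)=O(K2^{\theta m})$ for every polynomial \eqref{eq:C}. So the vanishing of all expressions \eqref{eq:gh} follows from
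$$
O(K^22^{\theta m})=O(m^{2n}2^{\theta m})
$$
equations. Each of them is even or odd in every variable, and odd in at least one. Since $\theta<1$, their number is less than $2^{m-1}=\dim\mathcal E_j$ when $m$ is large. By Lemma~\ref{le:BU} they have a common solution on the product of the unit spheres. At this point $\kappa_{\mu_j}(W)=0$ for all $j$, while $\kappa_\nu(W)\ne0$ by \eqref{eq:value}. \qed

\section{Proof of the factorization and characterization theorems}

\begin{proof}[Proof of Theorem \ref{th:UF}]
Let $\nu_j$ and $\nu_j'$ be the laws of $T_j$ and $T_j'$, translated to have mean zero. Free cumulants of order at least two do not change under translations, and they add over free summands. Therefore
$$
\sum_{j=1}^n\kappa_{\nu_j}=\sum_{j=1}^m\kappa_{\nu'_j}.
$$
Let $\nu$ be a centered regular measure. Apply Theorem~\ref{th:ind} to $\nu$ and to those $\nu_j,\nu'_j$ which differ from $\nu$, and evaluate both sides at the resulting polynomial $W$. We find that $\nu$ occurs equally often on the two sides.

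Now let all $\nu_j$ be regular. After renumbering, $\nu'_j=\nu_j$ for $j\le n$. Comparing covariance matrices, we see that every $T'_j$ with $j>n$ is constant. Hence $m=n$. Comparing means gives $\sum c_j=0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{co:prime} and \ref{co:Linnik}]
Let $\nu$ be regular and $\nu\boxplus\lambda=\alpha\boxplus\beta$ in $\mathcal M_d$. Write $\alpha,\beta,\lambda$ as free convolutions of measures. By Theorem~\ref{th:UF}, a translate of $\nu$ is among the factors of $\alpha$ or of $\beta$, so $\nu$ divides one of them. The remaining assertion of Corollary~\ref{co:prime} is the second part of Theorem~\ref{th:UF}.

In Corollary~\ref{co:Linnik} the vectors $A_jT_j$ and $B_jT_j$ are centered and have regular laws. Necessity follows from Theorem~\ref{th:UF}, and sufficiency is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:DS}]
Let $\nu_j$ be the centered law of $(f_j(S_j),g_j(S_j))$ and $\Sigma_j$ its covariance matrix. For this measure, \eqref{eq:mult} with $U=V=\one$ gives
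$$
F[\one\star\one](\one)=\Sigma_jJ\Sigma_j=(\det\Sigma_j)J .
$$
The entry $(1,2)$ of this identity reads
$$
\kappa_{\nu_j}(X_2X_1X_2X_1)-\kappa_{\nu_j}(X_2X_2X_1X_1)=\det\Sigma_j\ge0 .
$$
Summing over $j$, we obtain
$$
\kappa_4(L_2,L_1,L_2,L_1)-\kappa_4(L_2,L_2,L_1,L_1)=\sum_{j=1}^n\det\Sigma_j .
$$
If $L_1$ and $L_2$ are free, the left side vanishes. Then every $\Sigma_j$ is singular, so every $\nu_j$ is concentrated on a line.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeVo} Bercovici, H. and Voiculescu, D.
\emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables.}
Probab. Theory Relat. Fields, {\bf 103}, 215--222 (1995).

\bibitem{BeW} Bercovici, H. and Wang, J.-C.
\emph{On freely indecomposable measures.}
arXiv:0710.1295.

\bibitem{ChG1} Chistyakov, G. P. and G\"otze, F.
\emph{The arithmetic of distributions in free probability theory.}
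Cent. Eur. J. Math., {\bf 9}, 997--1050 (2011).

\bibitem{ChG2} Chistyakov, G. P. and G\"otze, F.
\emph{Characterization problems for linear forms with free summands.}
arXiv:1110.1527.

\bibitem{ChGL} Chistyakov, G. P., G\"otze, F. and Lehner, F.
\emph{Freeness of linear and quadratic forms in von Neumann algebras.}
J. Funct. Anal., {\bf 261}, 2829--2844 (2011).

\bibitem{FaH} Fadell, E. and Husseini, S.
\emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems.}
Ergodic Theory Dynam. Systems, {\bf 8$^*$}, 73--85 (1988).

\bibitem{HiPe} Hiai, F. and Petz, D.
\emph{The Semicircle Law, Free Random Variables and Entropy.}
Amer. Math. Soc., Providence (2000).

\bibitem{KLR} Kagan, A. M., Linnik, Yu. V. and Rao, C. R.
\emph{Characterization Problems in Mathematical Statistics.}
Wiley, New York (1973).

\bibitem{KrSp} Krawczyk, B. and Speicher, R.
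\emph{Combinatorics of free cumulants.}
J. Combin. Theory Ser. A, {\bf 90}, 267--292 (2000).

\bibitem{Le} Lehner, F.
\emph{Cumulants in noncommutative probability theory. I, II.}
Math. Z., {\bf 248}, 67--100 (2004); Probab. Theory Relat. Fields, {\bf 127}, 407--422 (2003).

\bibitem{Li} Linnik, Yu. V.
\emph{Linear forms and statistical criteria. I, II.}
Selected Transl. Math. Statist. and Prob., {\bf 3}, 1--90 (1963).

\bibitem{LiO} Linnik, Yu. V. and Ostrovskii, I. V.
\emph{Decomposition of Random Variables and Vectors.}
Amer. Math. Soc., Providence (1977).

\bibitem{Ni} Nica, A.
\emph{$R$-transforms of free joint distributions and non-crossing partitions.}
J. Funct. Anal., {\bf 135}, 271--296 (1996).

\bibitem{NiSp} Nica, A. and Speicher, R.
\emph{Lectures on the Combinatorics of Free Probability.}
Cambridge University Press (2006).

\bibitem{RuSz} Ruzsa, I. Z. and Sz\'ekely, G. J.
\emph{No distribution is prime.}
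Z. Wahrsch. Verw. Gebiete, {\bf 70}, 263--269 (1985).

\bibitem{Vo} Voiculescu, D.
\emph{Addition of certain non-commuting random variables.}
J. Funct. Anal., {\bf 66}, 323--346 (1986).

\bibitem{Wi} Williams, J. D.
\emph{A Khintchine decomposition for free probability.}
arXiv:1009.4955.

\bibitem{WuN} Wu, H. and Nadakuditi, R. R.
\emph{Free component analysis: theory, algorithms and applications.}
arXiv:1905.01713.

\end{thebibliography}
\end{document}
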